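\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\bs{{\boldsymbol{s}}} \def\bu{{\boldsymbol{u}}}
\def\bw{{\boldsymbol{w}}} \def\by{{\boldsymbol{y}}}
\def\bG{{\boldsymbol{G}}} \def\bS{{\boldsymbol{S}}}
\def\bU{{\boldsymbol{U}}} \def\bW{{\boldsymbol{W}}}
\def\bY{{\boldsymbol{Y}}} \def\bZ{{\boldsymbol{Z}}}
\def\bDelta{{\boldsymbol{\Delta}}}
\def\prob{\mathsf{P}} \def\Exp{\mathsf{E}}
\def\Acal{\mathcal{A}} \def\Bcal{\mathcal{B}} \def\Dcal{\mathcal{D}}
\def\Ncal{\mathcal{N}} \def\Tcal{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A Short Proof of the Capacity Theorem for\\ Gaussian Many-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a many-access channel, the number of users grows with the blocklength and a random subset of them transmits. Chen, Chen, and Guo determined the symmetric message-length capacity of the Gaussian many-access channel by analyzing the error exponents of an identification stage and a decoding stage. This paper gives a short, elementary proof of their theorem. Achievability follows from one union bound for one minimum-distance decoder, and the converse from the volume of a ball. In the many-user regime, the argument also gives a strong converse, needs no growth condition on the total number of users, and allows $o(n\log n)$ active users at blocklength $n$ in place of $O(n)$.
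\end{abstract}

\section{Introduction}
\label{sec:intro}

The many-access channel (MnAC) models an uplink shared by a population of sporadically active devices whose size is comparable to the blocklength, or larger. The receiver has to find out who transmitted and what was sent. The basic result on the Gaussian MnAC is due to Chen, Chen, and Guo~\cite[Theorem~1]{ccg}: each active user can send its share of the sum capacity, less its share of the entropy of the activity pattern.

The proof in~\cite{ccg} occupies three sections and five appendices. Its code consists of a signature followed by a message-bearing word, and each part is analyzed by Gallager's method~\cite{gallager}. Most of the work goes into bounding the identification exponent uniformly over the numbers of misses and false alarms, with different parameters in different ranges. The converse uses a truncated form of Fano's inequality. The multiple-antenna extension in~\cite{wei} keeps the two stages and Gallager's method. Other studies of many-user channels concern the capacity per unit energy~\cite{ravi} or per-user error criteria~\cite{polyanskiy,ngo,liu}.

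In this paper, we prove the theorem without error-exponent optimization and without distinguishing misses from false alarms. The guiding observation is that with $k$ active users and $n$ channel uses, the sum capacity is asymptotic to $\frac n2\log k$, so a factor $k^{o(1)}$ in the signal-to-noise ratio does not affect it. A message tuple that is wrong for $k/\log k$ users is therefore, to first order in the exponent, as easy to reject as one that is wrong for all of them. All such tuples can be counted together by the entropy of the messages. The tuples nearer to the truth are so few that the crudest count suffices.

The tools are known. Treating near and far competitors separately goes back to the coin-weighing argument of Erd\H{o}s and R\'enyi~\cite{erdos}, and related union bounds over error weights are used for randomly spread CDMA in~\cite{tse,sedaghat}. Joint least-squares decoding of Gaussian codebooks, with codewords of excessive energy replaced by zero, is used by Polyanskiy~\cite{polyanskiy}; see~\cite{ngo,liu} for random activity. Thresholds of the form ``entropy equals capacity'' are known in sparse recovery~\cite{scarlett,reeves}. Our converse is Shannon's volume argument~\cite{shannon} with a threshold on the self-information, as in information-spectrum theory~\cite{han}. For a bounded number of active users we use the classical multiaccess arguments~\cite[Ch.~15]{cover}, written out for completeness. The contribution is to show that these tools, combined as in Lemma~\ref{lem:union}, give the exact capacity throughout the regime of~\cite{ccg}.

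Vectors are written in boldface, and $\|\cdot\|$ is the Euclidean norm. Information is measured in nats, $H_2$ is the binary entropy function, and limits are taken as $n\to\infty$.

Section~\ref{sec:model} states the model and the results. Sections~\ref{sec:converse} and~\ref{sec:achievability} prove the converse and achievability, and Section~\ref{sec:conclusion} concludes. Two routine lemmas are proved in the appendices.

\section{System Model and Main Results}
\label{sec:model}

Fix a power $P>0$. At blocklength $n$ there are $\ell_n$ users with independent messages $\bW=(W_1,\dots,W_{\ell_n})$. Each $W_i$ equals $0$ (the user is inactive) with probability $1-\alpha_n$, and equals each of $1,\dots,M$ with probability $\alpha_n/M$, where $0<\alpha_n\le1$. We write $p(\bw)=\prob\{\bW=\bw\}$. The number of active users is denoted by $N$, and its mean by $k_n=\alpha_n\ell_n$.

\begin{definition}
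An $(M,n)$ code consists of codewords $\bs_i(m)\in\mathbb{R}^n$, for $1\le i\le\ell_n$ and $0\le m\le M$, with $\bs_i(0)=\mathbf{0}$ and $\|\bs_i(m)\|^2\le nP$, and a decoder $\Dcal:\mathbb{R}^n\to\{0,\dots,M\}^{\ell_n}$. The channel output is
\begin{align}
\bY=\sum_{i=1}^{\ell_n}\bs_i(W_i)+\bZ,
\end{align}
where $\bZ\sim\Ncal(\mathbf{0},I_n)$ is independent of $\bW$. The error probability is $\prob_e^{(n)}=\prob\{\Dcal(\bY)\ne\bW\}$.
\end{definition}

\subsection{The Message-Length Capacity}

\begin{definition}
A message length $v(n)$, positive for large $n$, is achievable if $\prob_e^{(n)}\to0$ for some sequence of $(\lceil e^{v(n)}\rceil,n)$ codes. A function $B(n)$ is a symmetric capacity if, for all $\epsilon\in(0,1)$, the length $(1-\epsilon)B(n)$ is achievable and $(1+\epsilon)B(n)$ is not.\footnote{In~\cite{ccg} these sequences are also taken to be nondecreasing. Our proofs apply whether or not they are.}
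\end{definition}

Suppressing the dependence of $C$ and $B_1$ on $n$, put
\begin{align}
C=\frac n2\log(1+k_nP),\quad B_1=\frac{C}{k_n},\quad
\theta_n=\frac{\ell_nH_2(\alpha_n)}{C}.
\end{align}

\begin{theorem}[Chen, Chen, and Guo~\cite{ccg}]\label{thm:capacity}
Let $\ell_n$ be nondecreasing and let $\alpha_n\to\alpha\in[0,1]$.
\begin{enumerate}[{Case} 1)]
\item Let $\ell_n$ and $k_n$ be unbounded, with $k_n=O(n)$ and
\begin{align}\label{eq:growth}
\ell_ne^{-\delta k_n}\to0\quad\text{for all }\delta>0,
\end{align}
and let $\theta_n\to\theta\in[0,\infty]$.
\begin{itemize}
\item For $\theta<1$, the symmetric capacity is
\begin{align}\label{eq:B}
B(n)=\frac{n}{2k_n}\log(1+k_nP)-\frac{H_2(\alpha_n)}{\alpha_n}.
\end{align}
\item For $\theta>1$, not even one bit is achievable.
\item For $\theta=1$, no length $\epsilon B_1$ with $\epsilon>0$ is achievable.
\end{itemize}
\item Let $\ell_n$ be unbounded and $k_n$ bounded, \emph{with $k_n\not\to0$}. Then no length $\epsilon n$ with $\epsilon>0$ is achievable.
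\item Let $\ell_n=\ell$ for large $n$. For $\alpha>0$, the symmetric capacity is $\frac{n}{2\ell}\log(1+\ell P)$. For $\alpha=0$, it is $\frac n2\log(1+P)$, \emph{with the error probability conditioned on $N\ge1$}.
\end{enumerate}
\end{theorem}

The two emphasized provisos are not printed in~\cite{ccg}. They concern only the situation $k_n\to0$, where the statement is false without them: a decoder that always declares every user inactive has $\prob_e^{(n)}=\prob\{N\ge1\}\le k_n$, so every message length is achievable. The conditioning in Case~3 expresses the reasoning of~\cite{ccg}, which takes the viewpoint of a transmitting user. Whenever $k_n\not\to0$, Theorem~\ref{thm:capacity} is the original statement.

\subsection{The Entropy Threshold}

Case~1 is the substance of the theorem. We obtain it by comparing $C$ with the entropy of $\bW$,
\begin{align}\label{eq:H}
H=\ell_nH_2(\alpha_n)+k_n\log M\;\ge\;k_n\log\frac{M}{\alpha_n}.
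\end{align}

\begin{theorem}[Entropy threshold]\label{thm:threshold}
Let $k_n\to\infty$ with $k_n=o(n\log n)$, and let $\ell_n\ge k_n$ and $M=M_n\ge1$ be arbitrary.
\begin{enumerate}[(a)]
\item If $\liminf H/C>1$, then $\prob_e^{(n)}\to1$ for every sequence of $(M,n)$ codes.
\item If $\limsup H/C<1$, then $\prob_e^{(n)}\to0$ for some sequence of $(M,n)$ codes.
\end{enumerate}
\end{theorem}

The hypotheses on $k_n$ imply
\begin{align}\label{eq:diverge}
C/n\to\infty\quad\text{and}\quad B_1\to\infty.
\end{align}
For the second limit, note that $B_1\ge\frac12\log(1+k_nP)$ when $k_n\le n$, and $B_1\ge\frac{n}{2k_n}\log(1+nP)$ otherwise.

Theorem~\ref{thm:threshold} implies Case~1 as follows. Condition~\eqref{eq:growth} forces $k_n\to\infty$, so the theorem applies. For $M=\lceil e^{v(n)}\rceil$ we have $0\le\log M-v(n)\le\log2$, and hence
\begin{align}
\frac HC=\theta_n+\frac{v(n)}{B_1}+o(1).
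\end{align}
If $\theta<1$, then $B(n)=(1-\theta_n)B_1$, and $v(n)=(1\pm\epsilon)B(n)$ gives $H/C\to1\pm\epsilon(1-\theta)$. If $\theta>1$, then $\liminf H/C>1$ whatever $M$ is. If $\theta=1$, then $v(n)=\epsilon B_1$ gives $H/C\to1+\epsilon$. These are the three assertions.

Both parts of Theorem~\ref{thm:threshold} use the same set of likely message tuples,
\begin{align}\label{eq:T}
\Tcal=\{\bw:p(\bw)\ge e^{-R}\},\qquad R=\frac{H+C}{2}.
\end{align}
Since probabilities sum to one, $|\Tcal|\le e^R$.

\begin{lemma}\label{lem:typical}
The probability $\prob\{\bW\in\Tcal\}$ tends to $0$ under the hypotheses of Theorem~\ref{thm:threshold}(a), and to $1$ under those of Theorem~\ref{thm:threshold}(b).
\end{lemma}
\begin{IEEEproof}
This is Chebyshev's inequality for $-\log p(\bW)$; see Appendix~\ref{app:typical}.
\end{IEEEproof}

\section{Converse of Theorem~\ref{thm:capacity} (MnAC Capacity)}
\label{sec:converse}

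\subsection{Converse for Case 1: unbounded $k_n$}

We prove Theorem~\ref{thm:threshold}(a). For any code, the independence of the users gives
\begin{align}\label{eq:variance}
\Exp\|\bY-\Exp\bY\|^2\le n+\sum_i\Exp\|\bs_i(W_i)\|^2\le n(1+k_nP).
\end{align}
Fix $A>1$ and put $\sigma^2=A(1+k_nP)$. Let $\Bcal$ be the ball with center $\Exp\bY$ and squared radius $n\sigma^2$. By Markov's inequality, $\prob\{\bY\notin\Bcal\}\le1/A$. The density of $\Ncal(\Exp\bY,\sigma^2I_n)$ is at least $(2\pi e\sigma^2)^{-n/2}$ on $\Bcal$, so
\begin{align}
\vol(\Bcal)\le(2\pi e\sigma^2)^{n/2}=(2\pi eA)^{n/2}e^C.
\end{align}
The channel density $f(\by|\bw)$ is at most $(2\pi)^{-n/2}$, and the decoding regions $\Dcal^{-1}(\bw)$ are disjoint. Therefore
\begin{align}
&\prob\{\Dcal(\bY)=\bW,\ \bW\notin\Tcal,\ \bY\in\Bcal\}\nonumber\\
&\qquad=\sum_{\bw\notin\Tcal}p(\bw)\int_{\Bcal\cap\Dcal^{-1}(\bw)}f(\by|\bw)\,d\by\\
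&\qquad\le e^{-R}(2\pi)^{-n/2}\vol(\Bcal).
\end{align}
Adding the two excluded events, we get
\begin{align}
1-\prob_e^{(n)}\le\prob\{\bW\in\Tcal\}+\frac1A+(eA)^{n/2}e^{-(H-C)/2}.
\end{align}
The first term vanishes by Lemma~\ref{lem:typical}. The last vanishes because $H-C$ eventually exceeds a fixed positive multiple of $C$, and $C/n\to\infty$. Since $A$ is arbitrary, $\prob_e^{(n)}\to1$.

\subsection{Converse for Cases 2 and 3: bounded $k_n$}

Let $c_j=\frac1{2j}\log(1+jP)$, and suppose $\log M\ge rn$ for a constant $r>c_j$. Condition on any set of $j$ users being the active set. Then $\bW$ is uniform on $M^j$ values and, as in~\eqref{eq:variance}, $\bY$ has total variance at most $n(1+jP)$. The white Gaussian law maximizes differential entropy for a given total variance, so $I(\bW;\bY)=h(\bY)-h(\bZ)\le njc_j$. By Fano's inequality, the conditional error probability is at least $1-(njc_j+\log2)/(j\log M)$. Averaging over these active sets,
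\begin{align}\label{eq:fano}
\prob\{\Dcal(\bY)\ne\bW\mid N=j\}\ge1-\frac{c_j}{r}-o(1).
\end{align}
It remains to choose $j$ so that the event $N=j$ has nonvanishing probability.

In Case~2, take $r=\epsilon$ and any $j$ with $c_j<\epsilon$. Here $\ell_n\to\infty$, and $k_n\to\kappa\in(0,\infty)$ along a subsequence. On that subsequence $\prob\{N=j\}\to e^{-\kappa}\kappa^j/j!>0$.

In Case~3, take $r=(1+\epsilon)c_j$, with $j=\ell$ if $\alpha>0$ and $j=1$ if $\alpha=0$. For $\alpha>0$ we have $\prob\{N=\ell\}\to\alpha^\ell>0$. For $\alpha=0$, the bound $\prob\{N\ge1\}\le\ell\alpha_n$ gives
\begin{align}\label{eq:alone}
\prob\{N=1\mid N\ge1\}\ge(1-\alpha_n)^{\ell-1}\to1.
\end{align}

\section{Achievability of Theorem~\ref{thm:capacity} (MnAC Capacity)}
\label{sec:achievability}

Only Cases~1 and~3 assert achievability. Both use the following Gaussian integral, which is evaluated by completing the square: for $\bG\sim\Ncal(\mathbf{0},\tau I_n)$ and $\bu\in\mathbb{R}^n$,
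\begin{align}\label{eq:gauss}
\Exp\,e^{-\|\bu-\bG\|^2/2}=(1+\tau)^{-n/2}\exp\left(-\frac{\|\bu\|^2}{2(1+\tau)}\right).
\end{align}

\subsection{Achievability for Case 1 with unbounded $k_n$}

We prove Theorem~\ref{thm:threshold}(b). By Lemma~\ref{lem:typical}, $\Tcal$ is nonempty for large $n$. The scheme is as follows.
\begin{itemize}
\item \textit{Codebooks:} Draw $\bS_i(m)\sim\Ncal(\mathbf{0},\frac P2I_n)$ independently for all users $i$ and all $1\le m\le M$. Put $\bS_i(0)=\mathbf{0}$ and $\bS(\bw)=\sum_i\bS_i(w_i)$.
\item \textit{Transmission:} User $i$ sends $\bS_i(W_i)$ if its energy is at most $nP$, and sends $\mathbf{0}$ otherwise.
\item \textit{Decoding:} The receiver outputs a tuple $\bw\in\Tcal$ that minimizes $\|\bY-\bS(\bw)\|$.
\end{itemize}

\begin{lemma}\label{lem:union}
Let $g(x)=\frac n2\log(1+xP/8)$. For any real $t>0$, put $z=e^{-g(t)/t}$. Some realization of the codebooks satisfies
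\begin{align}\label{eq:bound}
\begin{split}
\prob_e^{(n)}\le{}&\prob\{\bW\notin\Tcal\}+k_n(2/e)^{n/2}\\
&+e^{R-g(t)}+\big[(1+Mz)^{\ell_n}-1\big].
\end{split}
\end{align}
\end{lemma}

\begin{IEEEproof}
It suffices to bound the average over the codebooks. A codeword has energy above $nP$ with probability
\begin{align}
\prob\{\chi_n^2>2n\}\le e^{-n/2}\,\Exp\,e^{\chi_n^2/4}=(2/e)^{n/2},
\end{align}
and $k_n$ users are active on average. At the cost of the first two terms of~\eqref{eq:bound}, we may thus analyze the output $\bY=\bS(\bw)+\bZ$ for a fixed $\bw\in\Tcal$, with the codewords unconditioned.

Let $\bw'$ differ from $\bw$ in $d=d(\bw,\bw')\ge1$ positions. Each of these positions contributes one or two independent codewords to $\bDelta=\bS(\bw)-\bS(\bw')$. The entries of $\bDelta$ are therefore i.i.d.\ centered Gaussian with variance at least $dP/2$. The decoder can output $\bw'$ only if $\|\bZ+\bDelta\|\le\|\bZ\|$, that is, $\langle\bZ,\bDelta\rangle\le-\|\bDelta\|^2/2$. Apply the Gaussian tail bound given $\bDelta$, and then~\eqref{eq:gauss} with $\bu=\mathbf{0}$ and $\bG=\bDelta/2$. This event has probability at most
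\begin{align}
\Exp\,e^{-\|\bDelta\|^2/8}\le(1+dP/8)^{-n/2}=e^{-g(d)}.
\end{align}

The function $g$ is increasing and concave, with $g(0)=0$. Hence $g(d)\ge g(t)$ for $d\ge t$, and $g(d)\ge d\,g(t)/t$ for $d\le t$. For every $d$, then,
\begin{align}\label{eq:key}
e^{-g(d)}\le e^{-g(t)}+z^d.
\end{align}
Sum~\eqref{eq:key} over $\bw'\in\Tcal\setminus\{\bw\}$. The first term contributes at most $|\Tcal|e^{-g(t)}\le e^{R-g(t)}$. For the second, extend the sum to all tuples. Each position can be left alone or changed in $M$ ways, so
\begin{align}
\sum_{\bw'\ne\bw}z^{d(\bw,\bw')}=(1+Mz)^{\ell_n}-1.
\end{align}
The union bound now gives~\eqref{eq:bound}.
\end{IEEEproof}

Take $t=k_n/\log k_n$. Since $k_n\to\infty$,
\begin{align}\label{eq:gt}
g(t)=\frac n2\log\left(1+\frac{k_nP}{8\log k_n}\right)=(1+o(1))\,C.
\end{align}
The first term of~\eqref{eq:bound} vanishes by Lemma~\ref{lem:typical}, and the second because $k_n=o(n\log n)$. The third vanishes by~\eqref{eq:gt}, since $\limsup R/C<1$ and $C\to\infty$.

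The fourth term is at most $\exp(\ell_nMz)-1$. For large $n$ we have $H\le C$, so~\eqref{eq:H} gives $\log(M/\alpha_n)\le B_1$. Using $\ell_n=k_n/\alpha_n$ and~\eqref{eq:gt},
\begin{align}
\log(\ell_nMz)\le\log k_n+B_1-(1+o(1))\,B_1\log k_n.
\end{align}
Both $\log k_n$ and $B_1$ tend to infinity, so their product dominates their sum, and $\ell_nMz\to0$. This completes the proof of Theorem~\ref{thm:threshold}, and with it Case~1.

\subsection{Achievability for Case 3 with bounded $\ell_n$}

This case is the classical multiaccess coding theorem, with one channel use set aside for each user to announce that it is active.

\begin{lemma}\label{lem:mac}
Fix $1\le j\le\ell$ and $0<r<c_j$. There are random $(\lceil e^{rn}\rceil,n)$ codes for $\ell$ users whose average error probability, given any active set of size at most $j$, tends to zero.
\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:mac}.
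\end{IEEEproof}

Apply the lemma with $r=(1-\epsilon)c_j$. For $\alpha>0$, take $j=\ell$, which covers all $2^\ell$ active sets. For $\alpha=0$, take $j=1$ and use~\eqref{eq:alone}. In both cases the error probability in question vanishes on average over the codes, and hence for some sequence of codes. Theorem~\ref{thm:capacity} is proved.

\section{Conclusion}
\label{sec:conclusion}

When the mean number of active users diverges and is $o(n\log n)$, the least error probability of the Gaussian MnAC jumps from $0$ to $1$ as the entropy of the message tuple crosses $\frac n2\log(1+k_nP)$. The capacity formula~\eqref{eq:B} is this threshold solved for $\log M$. The identification penalty needs no separate analysis, because it is one of the two terms of that entropy. Our decoder recovers activities and messages jointly. That separate identification and decoding also achieve capacity is a further result of~\cite{ccg}, which is neither used nor reproved here.

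\appendices

\section{Proof of Lemma~\ref{lem:typical}}
\label{app:typical}

The variable $-\log p(\bW)$ has mean $H$, and it is constant if $\alpha_n=1$. Otherwise it is a sum of $\ell_n$ independent terms, each equal to $a=\log(M/\alpha_n)$ with probability $\alpha_n$ and to $b=-\log(1-\alpha_n)$ with probability $1-\alpha_n=e^{-b}$. Since $a,b\ge0$, its variance is
\begin{align}
k_ne^{-b}(a-b)^2\le k_n(a^2+b^2e^{-b})\le\frac{H^2}{k_n}+k_n,
\end{align}
where we used~\eqref{eq:H} and $b^2e^{-b}\le4e^{-2}<1$.

In either part of Theorem~\ref{thm:threshold}, there is an $\eta>0$ such that $|H-C|\ge\eta\max(H,C)$ for large $n$. Also $k_n\le C$ for large $n$, by~\eqref{eq:diverge}. Chebyshev's inequality gives
\begin{align}
&\prob\left\{\big|{-\log p(\bW)}-H\big|\ge\frac{|H-C|}{2}\right\}\nonumber\\
&\qquad\le\frac{4(H^2+k_n^2)}{k_n(H-C)^2}\le\frac{8}{\eta^2k_n}\to0.
\end{align}
Outside this event, $-\log p(\bW)$ lies strictly on the same side of the midpoint $R$ as $H$ does. Thus $\bW\notin\Tcal$ if $H>C$, and $\bW\in\Tcal$ if $H<C$.

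\section{Proof of Lemma~\ref{lem:mac}}
\label{app:mac}

Choose $P'\in(0,P)$ and $\delta>0$ such that $c'=\frac1{2j}\log(1+jP')$ exceeds $r+\delta$. Put $n'=n-\ell$ and $M=\lceil e^{rn}\rceil$. For $m\ge1$, the $m$th codeword of user $i$ starts with $n^{1/4}$ times the $i$th unit vector of $\mathbb{R}^\ell$ and continues with an independent $\bS_i(m)\sim\Ncal(\mathbf{0},P'I_{n'})$. A codeword of energy above $nP$ is replaced by $\mathbf{0}$ in transmission. By the law of large numbers this happens with vanishing probability, so we may again analyze the unmodified codewords.

Comparing the first $\ell$ outputs with $n^{1/4}/2$ reveals the active set $\Acal$ with probability tending to one. The receiver then applies minimum-distance decoding to the last $n'$ outputs, among the tuples with that active set. It suffices to analyze this step with the true $\Acal$, where $|\Acal|\le j$.

Let $\bw$ be sent, and let $\bZ'$ be the noise in the last $n'$ outputs. For each nonempty $J\subseteq\Acal$, put $\bU_J=\bZ'+\sum_{i\in J}\bS_i(w_i)$. With probability tending to one,
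\begin{align}\label{eq:lln}
\|\bZ'\|^2-\frac{\|\bU_J\|^2}{1+|J|P'}\le2\delta n'\quad\text{for all such }J,
\end{align}
because both terms are $\chi^2_{n'}$ variables and there are at most $2^\ell$ sets $J$. Condition on values of $\bZ'$ and of the transmitted codewords that satisfy~\eqref{eq:lln}.

A competitor that differs from $\bw$ exactly on $J$, with $|J|=d$, has residual $\bU_J-\bG$. Here $\bG\sim\Ncal(\mathbf{0},dP'I_{n'})$ is a sum of codewords that were not sent, so it is independent of the conditioning. By Markov's inequality, \eqref{eq:gauss}, and~\eqref{eq:lln},
\begin{align}
\prob\{\|\bU_J-\bG\|\le\|\bZ'\|\}
&\le e^{\|\bZ'\|^2/2}\,\Exp\,e^{-\|\bU_J-\bG\|^2/2}\nonumber\\
&\le e^{\delta n'}(1+dP')^{-n'/2}\nonumber\\
&\le e^{(\delta-dc')n'}.
\end{align}
The last step uses $d\le j$ and the concavity of the logarithm. For each $J$ there are $(M-1)^d\le e^{drn}$ competitors. Since $d\ge1$ and $rn<c'n'$ for large $n$, the union bound is at most $2^\ell\exp(\delta n'+rn-c'n')$, which tends to zero.

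\end{document}
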